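# Recovery of reaction terms in quasi-linear elliptic electrolyser models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Gerner and Santacesaria proved that boundary and interior measurements determine the diffusion coefficients and the electric potential of a stationary electrolyser in which no reactions take place. We treat the case they left open, where the reaction terms are present and unknown. The permittivity and the charges are unknown as well. For smooth coefficients and sublinear reactions, we show that two models have the same measurements if and only if they differ by an explicit gauge transformation. Uniqueness follows if the diffusion coefficients depend on the temperature, or if the reaction terms are known at a single state. The growth condition is sharp. For charged species whose diffusion coefficients satisfy a non-degeneracy condition, we also prove uniqueness on the reachable set for reactions of arbitrary growth.

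## 1 Introduction

An electrolyser uses an electric current to split water. The reactions that produce the hydrogen enter a macroscopic description as source terms in the balance laws for the concentrations. Their dependence on concentration, temperature and position is hard to observe directly, so it is natural to ask whether it can be inferred by operating the cell.

Alberti, Gerner and Santacesaria [1] described a cell at steady state by a quasi-linear elliptic system. They posed the problem of recovering its diffusion coefficients $D_i$, its sources $g_i$ and the law $\phi$ of its electric potential. Their main result [1, Theorem 3.5] recovers $D_i$ and $\phi$ when all $g_i$ vanish, and they leave non-zero sources open. Their method linearises at constant concentrations. In the presence of sources there is in general no explicit solution at which to linearise, and the Dirichlet problem may have several solutions.

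The purpose of this paper is to solve the problem with sources for smooth coefficients. Uniqueness can fail, and for sublinear sources we determine exactly how (Theorems 3.3 and 3.4). The obstruction disappears under either of two natural conditions. A further result (Theorem 3.6) needs no growth condition, and so allows mass-action kinetics.

The proof has three parts. We linearise at arbitrary solutions and show that two cells with the same data are locally related by a pointwise change of unknowns. A fixed point index argument then makes this change of unknowns global. Finally, we solve the overdetermined system that it satisfies.

Section 2 introduces the model and the data. Section 3 states the results and compares them with earlier work. Section 4 contains the proofs.

## 2 Setup of the problem

### 2.1 The equations and the unknowns

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain with connected $C^\infty$ boundary and outward normal $\mathcal N$. The concentrations $c=(c_1,\dots,c_M)$ and the temperature $T$ satisfy
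$$
-\operatorname{div}(D_i(c,T,x)\nabla c_i)=g_i(c,T,x)\quad(1\le i\le M),\qquad \operatorname{div}\big(\epsilon\nabla(\phi(c,T,x))\big)=q\cdot c. \tag{2.1}
$$

A *model* is a tuple $\mathfrak M=(D,g,\phi,\epsilon,q)$, where

- $D_i,g_i,\phi$ are smooth functions of $(p,s,x)\in\mathbb R^M\times\mathbb R\times\overline\Omega$;
- $\epsilon\in C^\infty(\overline\Omega)$ and $q\in\mathbb R^M$;
- $D_i,\ \epsilon,\ \partial_s\phi\ge\lambda$ for some $\lambda>0$.

All five entries are unknown. We call a model *sublinear* if the $D_i$ are bounded, $|\phi(p,0,x)|\le C(1+|p|)$, and
$$
\sup_x|g(p,s,x)|=o(|p|+|s|)\quad\text{as }|p|+|s|\to\infty. \tag{2.2}
$$
Every smooth model satisfying the hypotheses of the existence theorem [1, Theorem 3.1] is sublinear.

We fix an integer $d>n/2+3$. A *solution* always means a solution of class $H^d(\Omega)$.

### 2.2 The measurements

We use the measurements of [1]. Put $\sigma(x)=\phi(c(x),T(x),x)$. The *record* of a solution is
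$$
\mathfrak b(c,T)=\Big(c|_{\partial\Omega},\ T|_{\partial\Omega},\ (\mathcal N\cdot D_i\nabla c_i)_{i\le M},\ \mathcal N\cdot\nabla T,\ (\sigma(x)-\sigma(y))_{x,y\in\partial\Omega}\Big).
$$
A solution is *resting* if $c$ and $\sigma$ are constant on $\partial\Omega$. This can be read off from its record, and it describes an $(M+1)$-parameter family of boundary conditions. We define three data sets:

- $\mathcal C[\mathfrak M]$ is the set of records of all solutions;
- $\mathcal I[\mathfrak M]$ is the set of pairs $(\mathfrak b(c,T),T)$, which include the interior temperature;
- $\mathcal I_0[\mathfrak M]\subset\mathcal I[\mathfrak M]$ consists of the pairs coming from resting solutions.

> **The inverse problem.** Find all models that have the same data as $\mathfrak M$.

Adding a constant to $\phi$, or multiplying $(\epsilon,q)$ by a positive constant, leaves (2.1) unchanged. These two constants can never be recovered.

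## 3 Main results

### 3.1 The forward problem

As in [1], we replace $T$ by $\sigma$. Put $N=M+1$ and $z=(p,z_N)$, and let $h(p,\cdot,x)$ be the inverse of $\phi(p,\cdot,x)$. Define
$$
\nu_i(z,x)=D_i(p,h(z,x),x),\quad G_i(z,x)=g_i(p,h(z,x),x)\quad(i\le M),\qquad \nu_N=\epsilon,\quad G_N=-q\cdot p.
$$
For $u=(c,\sigma)$, the system (2.1) becomes
$$
\nu_i(u,x)^{-1}\big[\operatorname{div}(\nu_i(u,x)\nabla u_i)+G_i(u,x)\big]=0,\qquad 1\le i\le N. \tag{3.1}
$$
Let $\mathcal S\subset H^d(\Omega;\mathbb R^N)$ be its solution set, and let $L_u$ be the linearisation of its left-hand side at $u$.

**Theorem 3.1 (Structure of the solution set).** *For every model the following hold.*

*(i) $\mathcal S$ is a closed smooth submanifold with tangent spaces $\ker L_u$. The trace map $\ker L_u\to H^{d-1/2}(\partial\Omega)$ is Fredholm of index zero. Smooth solutions are dense in $\mathcal S$.*

*(ii) The map $\mathcal Du=(u|_{\partial\Omega},\mathcal N\cdot\nabla u)$ is an injective immersion of $\mathcal S$ into $H^{d-1/2}\times H^{d-3/2}$. A bounded sequence in $\mathcal S$ with convergent Dirichlet data has a convergent subsequence. For sublinear models, solutions with bounded Dirichlet data form a bounded set.*

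*(iii) If $u\in\mathcal S$ is smooth and $x\in\overline\Omega$, then $v\mapsto(v(x),\nabla v(x))$ maps $\ker L_u$ onto $\mathbb R^N\times\mathbb R^{Nn}$.*

### 3.2 The inverse problem

Objects belonging to a second model $\tilde{\mathfrak M}$ carry a tilde.

#### 3.2.1 Boundary measurements

**Definition 3.2.** A *gauge* from $\mathfrak M$ to $\tilde{\mathfrak M}$ consists of constants $\kappa>0$ and $r\in\mathbb R$, smooth functions $\Psi_i(p_i,x)$, $\vartheta(p,s,x)$, $\psi(x)$, and smooth vector fields $W_i(x)$, $1\le i\le M$, with the following properties.

The maps $\Psi_i(\cdot,x)$ and $\vartheta(p,\cdot,x)$ are increasing diffeomorphisms of $\mathbb R$. For $x\in\partial\Omega$,
$$
\Psi_i=p_i,\qquad W_i=0,\qquad \psi=0,\qquad \vartheta=s,\qquad \nabla_x\vartheta=0 .
$$
With $\Psi=(\Psi_1,\dots,\Psi_M)$ and $\Psi_i'=\partial_{p_i}\Psi_i$, we have, for all $(p,s,x)$,
$$
D_i\nabla_x\Psi_i=\Psi_i'\,W_i,\qquad \operatorname{div}(\epsilon\nabla\psi)=q\cdot(\Psi-p), \tag{3.2}
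$$
$$
\begin{gathered}
\tilde D_i(\Psi,\vartheta,x)=D_i/\Psi_i',\qquad \tilde g_i(\Psi,\vartheta,x)=g_i-\operatorname{div}W_i,\\
\tilde\phi(\Psi,\vartheta,x)=\phi+\psi+r,\qquad(\tilde\epsilon,\tilde q)=\kappa(\epsilon,q).
\end{gathered}\tag{3.3}
$$

Thus a gauge relabels the temperature and each concentration separately. It adds to the $i$-th flux a field that does not depend on the state.

**Theorem 3.3 (Boundary data).** *Two sublinear models satisfy $\mathcal C[\mathfrak M]=\mathcal C[\tilde{\mathfrak M}]$ if and only if there is a gauge from $\mathfrak M$ to $\tilde{\mathfrak M}$.*

The corresponding result [1, Theorem 3.3] concerns $\phi$ alone, with $D$ and $g$ fixed functions of position.

#### 3.2.2 Boundary and internal measurements

**Theorem 3.4 (Reconstruction with unknown sources).** *For two sublinear models the following are equivalent:*

*(i) $\mathcal C[\mathfrak M]=\mathcal C[\tilde{\mathfrak M}]$ and $\mathcal I_0[\mathfrak M]=\mathcal I_0[\tilde{\mathfrak M}]$;*

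*(ii) $\mathcal I[\mathfrak M]=\mathcal I[\tilde{\mathfrak M}]$;*

*(iii) there is a gauge from $\mathfrak M$ to $\tilde{\mathfrak M}$ with $\vartheta\equiv s$.*

*Suppose that these hold, together with one of the following conditions.*

*(a) There is one state $(p^0,s^0)$ with $g(p^0,s^0,\cdot)=\tilde g(p^0,s^0,\cdot)$ in $\Omega$.*

*(b) If $q_i\ne0$, there is no ball in $\Omega$ over which $D_i$ is a function of $x$ alone. If $q_i=0$, there is no ball over which $D_i$ is a function of $(p_i,x)$ alone.*

*Then, on all of $\mathbb R^{M+1}\times\overline\Omega$,*
$$
\tilde D=D,\qquad \tilde g=g,\qquad \tilde\phi=\phi+r,\qquad(\tilde\epsilon,\tilde q)=\kappa(\epsilon,q).
$$

Condition (a) holds if no reaction occurs in the absence of all species, that is, if $g=\tilde g=0$ at $p=0$. In particular it covers the source-free case. Condition (b) concerns only one of the two models. It holds whenever each $D_i$ depends on the temperature at every point.

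**Remark 3.5 (Sharpness).**

1. Suppose that $D_i=D_i(x)$ over a ball, and let $\beta\ne0$ be a test function supported there. Take
$$\Psi=p+\beta e_i,\qquad W_i=D_i\nabla\beta,\qquad W_j=0\ \ (j\ne i),\qquad \vartheta=s,$$
and solve $\operatorname{div}(\epsilon\nabla\psi)=q_i\beta$ with $\psi|_{\partial\Omega}=0$. Then (3.3) defines a sublinear model with the same data. Moreover $\tilde g\neq g$, because the proof of case (a) would otherwise give $\beta=0$. Hence, when all species are charged, (b) is necessary and sufficient for $\mathfrak M$ to be identifiable among sublinear models.

2. The theorem is false with $O$ in place of $o$ in (2.2). Take $M=1$, $q=0$, $\epsilon=1$ and $\phi=s$. Let $a>0$ be smooth, non-constant and equal to $1$ near $\partial\Omega$. The pairs $(D,g)=(1,0)$ and $(\tilde D,\tilde g)=(a^2,(a\Delta a)p)$ have the same data, through $\tilde c=c/a$, although (a) holds. This is the non-uniqueness known from optical tomography [3].

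#### 3.2.3 Sources of arbitrary growth

Without a growth condition, the solutions need not visit every state. We therefore work on the *reachable set*
$$\{(c(x),T(x),x): (c,T)\text{ solves (2.1)},\ x\in\overline\Omega\}.$$

**Theorem 3.6 (No growth condition).** *Let $\mathfrak M,\tilde{\mathfrak M}$ be any two models with $\mathcal I[\mathfrak M]=\mathcal I[\tilde{\mathfrak M}]\neq\emptyset$. Assume that, for all $i\le M$ and $x\in\overline\Omega$,*
$$
q_i\ne0\quad\text{and}\quad\{z:\partial_{z_N}^2\sqrt{\nu_i}(z,x)\ne0\}\text{ is dense in }\mathbb R^N. \tag{3.4}
$$
*Then $(\tilde\epsilon,\tilde q)=\kappa(\epsilon,q)$ for some $\kappa>0$. On the reachable set of $\mathfrak M$ we have $\tilde D=D$, $\tilde g=g$ and $\nabla_{p,s,x}(\tilde\phi-\phi)=0$.*

The density condition holds if $D_i$ and $\phi$ are real-analytic in $s$ and no function $D_i(p,\cdot,x)$ is constant. Indeed, a positive affine function on $\mathbb R$ is constant.

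### 3.3 Comparison with earlier work

**The electrolyser problem.** The closest result is [1, Theorem 3.5], where $n=3$, $g=0$, and $\epsilon,q$ are known. Theorem 3.4 removes these restrictions at two costs. We need smooth coefficients and a smooth boundary, whereas [1] allows Lipschitz $D_i$. We also use $\mathcal N\cdot\nabla T$, which belongs to the measurements proposed in [1] but is not needed in their source-free theorem. We do not treat the time-dependent and drift models mentioned there. For sources violating (2.2) we have no classification when (3.4) fails.

**Nonlinear equations with sources.** Linearisation was applied to semilinear elliptic equations in [9] and to quasi-linear conductivities in [14]. The passage from linearised to nonlinear gauges appears, for diffeomorphisms of the domain, in [16]. For $\Delta u+a(x,u)=0$, the gauge $u\mapsto u+\beta(x)$ was observed by Sun [15], and its breaking was studied in [13]. Johansson, Nurminen and Salo [10] recover a general $a$ up to this gauge near a given solution, assuming a bound on the matching solutions of the second equation. We take from [10] the idea of using the manifold of solutions in place of a Dirichlet-to-Neumann map.

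For quasi-linear equations with lower order terms, [5] recovers a diffusion coefficient $a(u)$ together with an absorption coefficient $c(x)$. Liimatainen and Jaiswal [12] recover $\sigma(x)$ and $F(x)$ in $\operatorname{div}((\sigma+qu)\nabla u)=F$ when $q(x)$ is known. Our results concern coupled systems in which both the diffusion and the source are general functions of state and position. As a special case, Theorem 3.3 classifies the scalar equations $\operatorname{div}(D(c,x)\nabla c)+g(c,x)=0$, with $D$ bounded above and below and $g$ sublinear, by their Cauchy data.

**Linear systems.** Our main external tool is due to Eskin [6], in the form given by Cekić [4, Theorem 1.1].

**Theorem 3.7 ([4, 6]).** *Let $\mathcal B\subset\mathbb R^n$, $n\geq 3$, be a ball. Let $L=\Delta+2A\cdot\nabla+Z$ and $\tilde L=\Delta+2\tilde A\cdot\nabla+\tilde Z$ have smooth $N\times N$ matrix coefficients on $\overline{\mathcal B}$, and assume that both Dirichlet problems are uniquely solvable. Suppose that the map $v|_{\partial\mathcal B}\mapsto\mathcal N\cdot(\nabla+A)v$, $Lv=0$, coincides with the corresponding map for $\tilde L$. Then there is a smooth $P\colon\overline{\mathcal B}\to GL_N(\mathbb C)$ with $P|_{\partial\mathcal B}=I$, $\nabla P=PA-\tilde AP$ and $\tilde LP=PL$.*

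## 4 Proofs

By *unique continuation* we mean the following fact [2]. A vector-valued $H^2$ function with $|\Delta v|\le C(|v|+|\nabla v|)$ in a domain vanishes if it vanishes on an open subset or has zero Cauchy data.

### 4.1 The forward problem

**Proof of Theorem 3.1.**

*Step 1: The manifold.* The left-hand side of (3.1) has the form $\Delta u+F(u,\nabla u,x)$ with $F$ smooth. It defines a smooth map $H^d\to H^{d-2}$, and $L_u=\Delta+2A\cdot\nabla+Z$ has $H^{d-1}$ coefficients. By elliptic regularity, a solution with Dirichlet data in $H^{d'-1/2}$, $d'\geq d$, lies in $H^{d'}$.

The Dirichlet problem for $L_u$ is Fredholm of index zero. The problem $L_uv=f_0$, $v|_{\partial\Omega}=f$ is solvable exactly when
$$\int_\Omega f_0\cdot w+\int_{\partial\Omega}f\cdot(\mathcal N\cdot\nabla w)=0$$
for all $w$ in the kernel of the adjoint Dirichlet problem. By unique continuation, $w\mapsto\mathcal N\cdot\nabla w$ is injective on that kernel. Hence there is a finite-dimensional space $Y$ of smooth boundary functions such that the problem is always solvable after adding an element of $Y$ to $f$.

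In particular $L_u$ is onto. This gives the manifold structure and the assertion on the index. By the implicit function theorem, for $f$ near $u|_{\partial\Omega}$ there is a solution near $u$ with Dirichlet data in $f+Y$. Choosing $f$ smooth proves density.

*Step 2: Injectivity and compactness.* Unique continuation shows that $\mathcal D$ and its differential are injective. The differential has closed range by (i).

A bounded sequence in $\mathcal S$ has a subsequence converging in $H^{d-1}$. Along it, $\Delta u=-F(u,\nabla u,x)$ converges in $H^{d-2}$. If the Dirichlet data converge, this subsequence converges in $H^d$.

*Step 3: A priori bounds.* Let the model be sublinear. Then $|h(z,x)|\le C(1+|z|)$, so $G_i=o(|z|)$ for $i\le M$. For continuous $u$, let $w_i[u]\in H_0^1(\Omega)$ solve
$$-\operatorname{div}(\nu_i(u,x)\nabla w_i)=G_i(u,x).$$
By [7, Theorem 8.16], for every $\delta>0$,
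$$
\|w_i[u]\|_\infty\le\delta\|u\|_\infty+C_\delta\quad(i\le M),\qquad\|w_N[u]\|_\infty\le C\max_{i\le M}\|u_i\|_\infty. \tag{4.1}
$$
For a solution $u$, the maximum principle bounds $u_i-w_i[u]$ by its boundary values. Therefore
$$
\|u\|_\infty\le C(1+\|u\|_{L^\infty(\partial\Omega)}). \tag{4.2}
$$
Each equation of (3.1) is a scalar equation in divergence form. So [7, Theorems 8.29, 8.33 and 8.34] give a Hölder bound and then a $C^{1,\alpha}$ bound. Moser's estimate $\|F(u,\nabla u,\cdot)\|_{H^j}\le C(1+\|u\|_{H^{j+1}})$ now gives the $H^d$ bound by induction.

*Step 4: Jets.* Let $u$ be smooth, and extend the coefficients of $L_u$ smoothly to $\mathbb R^n$. Suppose that a linear functional $\ell$ of $(v(x),\nabla v(x))$ vanishes on $\ker L_u$. Since $L_u$ is onto, $\ell=w\circ L_u$ for some $w\in H^{d-2}(\Omega)^*$.

Regard $w$ as a distribution supported in $\overline\Omega$. Then $L_u^*w=\ell$ in $\mathbb R^n$. By elliptic regularity and unique continuation, $w$ is supported at $x$. If $w\ne0$, then $L_u^*w$ has order at least two, whereas $\ell$ has order at most one. So $w=0$ and $\ell=0$. ∎

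### 4.2 Boundary measurements

#### 4.2.1 A lemma on linear systems

We need a version of Theorem 3.7 that allows Dirichlet eigenvalues and an unknown distortion of the Neumann data.

**Lemma 4.1.** *Let $L=\Delta+2A\cdot\nabla+Z$ and $\tilde L=\Delta+2\tilde A\cdot\nabla+\tilde Z$ have smooth real coefficients on $\overline\Omega$. Suppose that there are a bijection $v\mapsto\tilde v$ between their kernels in $H^d$ and smooth matrix functions $B,E$ such that*
$$
\tilde v=v,\qquad \mathcal N\cdot\nabla\tilde v=B(\mathcal N\cdot\nabla v)+Ev\qquad\text{on }\partial\Omega.
$$
*Then $\tilde v=Pv$ for a smooth invertible matrix function $P$ that is independent of $v$.*

**Proof.** *Step 1: Comparison of symbols.* Let $\rho$ be the distance to $\partial\Omega$. Conjugate each operator by an invertible matrix function equal to $I$ on $\partial\Omega$, obtained by solving an ODE along the normals, so that $A\cdot\nabla\rho=\tilde A\cdot\nabla\rho=0$ near $\partial\Omega$. In the hypothesis this only changes $E$.

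Take a cutoff $0\le\chi\in C_c^\infty(\Omega)$ equal to $1$ outside a thin collar, and take $t$ large. Then $t\chi-L$ and $t\chi-\tilde L$ are coercive on $H^1_0$. Let $\Lambda,\tilde\Lambda$ be their Dirichlet-to-Neumann maps.

If $Lv=0$, then $t\chi v$ is smooth, so $\mathcal N\cdot\nabla v-\Lambda(v|_{\partial\Omega})$ is smooth. The same holds for $\tilde L$. The traces of such $v$ form a closed subspace of finite codimension, which has a complement consisting of smooth functions. Hence the pseudodifferential operator $\tilde\Lambda-B\Lambda-E$ is smoothing. Both $\Lambda$ and $\tilde\Lambda$ have principal symbol $|\xi|I$, so $B=I$.

*Step 2: Boundary determination.* We use the standard factorisation of [11]; see also [4, §2.2]. Write $\Delta=\partial_\rho^2+H\partial_\rho+\Delta_\rho$. Modulo smoothing operators, $\Lambda$ is the value at $\rho=0$ of a smooth family with principal symbol $|\xi|I$ satisfying
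$$\Lambda^2-\partial_\rho\Lambda-H\Lambda+\Delta_\rho+2A\cdot\nabla+Z\equiv0 .$$
Put $R=\tilde\Lambda-\Lambda$, $A^\circ=\tilde A-A$ and $Z^\circ=\tilde Z-Z$. Subtraction gives
$$
\tilde\Lambda R+R\Lambda-\partial_\rho R-HR\equiv-2A^\circ\cdot\nabla-Z^\circ .
$$
The symbol of $R$ of order zero is therefore $R_0=-iA^\circ\cdot\xi/|\xi|$, which is odd in $\xi$. At $\rho=0$ it equals $E$, which is independent of $\xi$. Thus $E=0$ and $A^\circ=O(\rho)$, and the full symbol of $R$ vanishes at $\rho=0$.

For $j\ge1$ we have $2|\xi|R_{-j}=\partial_\rho R_{1-j}-\delta_{j1}Z^\circ$, up to terms linear in $R_0,\dots,R_{1-j}$ and their tangential and $\xi$-derivatives. If $A^\circ=O(\rho^m)$ and $Z^\circ=O(\rho^{m-1})$, it follows that
$$
0=R_{-m}|_{\rho=0}=-(2|\xi|)^{-m}\big(i\,\partial_\rho^mA^\circ\cdot\xi/|\xi|+\partial_\rho^{m-1}Z^\circ\big)\big|_{\rho=0}.
$$
The odd and even parts vanish separately. By induction, $A^\circ$ and $Z^\circ$ vanish to infinite order on $\partial\Omega$.

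*Step 3: Extension.* By Step 2, the operators extend smoothly to a ball $\mathcal B\supset\overline\Omega$ so that they agree outside $\Omega$. Replacing $v|_\Omega$ by $\tilde v$ gives a bijection between their solutions in $\mathcal B$ that changes nothing outside $\Omega$.

Choose the common extension so that the Dirichlet kernel of $L$ in $\mathcal B$ has minimal dimension. Suppose that this kernel contains some $v\ne0$. Then the adjoint Dirichlet kernel contains some $w\ne0$. By unique continuation, there is a cutoff $\chi\ge0$ supported in $\mathcal B\setminus\overline\Omega$ with $\int\chi|v|^2|w|^2>0$. The potential $\chi wv^{\mathsf T}$ then induces a non-zero map from the kernel to the cokernel. Adding a small multiple of it lowers the dimension of the kernel, a contradiction.

So both Dirichlet problems in $\mathcal B$ are uniquely solvable, and Theorem 3.7 provides $P$. The set $\mathcal B\setminus\overline\Omega$ is connected because $\partial\Omega$ is, and $\nabla P=PA-AP$ there. Hence $P=I$ on this set. Thus $Pv$ and $\tilde v$ solve the same equation in $\Omega$ with the same Cauchy data, and they coincide. Undoing the conjugations of Step 1 completes the proof. ∎

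#### 4.2.2 A local change of unknowns

From now on, assume $\mathcal C[\mathfrak M]=\mathcal C[\tilde{\mathfrak M}]$. A record determines $\mathcal Du$, and hence $u$. Matching records therefore defines a bijection $\Theta\colon\mathcal S\to\tilde{\mathcal S}$. It maps smooth solutions to smooth solutions, since it preserves smoothness of the Dirichlet data. We write $\partial_k=\partial/\partial z_k$.

**Lemma 4.2.** *There is an open dense set $\mathcal O\subset\mathcal S$, containing all smooth solutions if both models are sublinear, with the following properties.*

*The conclusion of Theorem 3.1(iii) holds for all $u\in\mathcal O$. Each element of $\mathcal O$ has a neighbourhood $\mathcal V$ whose graphs fill a relatively open set $\mathcal U\subset\mathbb R^N\times\overline\Omega$, and*
$$
(\Theta u)(x)=\Phi(u(x),x)\qquad(u\in\mathcal V,\ x\in\overline\Omega)
$$
*for a map $\Phi$ on $\mathcal U$ of class $C^l$ for every integer $l<d-n/2$. Over $\partial\Omega$ we have $\Phi=z+re_N$ with $r$ constant. The matrix $\partial_z\Phi$ is invertible on the graph of each smooth $u\in\mathcal V$.*

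*Put $a_i=\log\nu_i$ and $b_i=\log\tilde\nu_i(\Phi,x)$. Then, for all $i,j,k\le N$,*
$$
2\partial_j\partial_k\Phi_i+\partial_k\Phi_i\,\partial_j(b_i-a_k)+\partial_j\Phi_i\,\partial_k(b_i-a_j)=0, \tag{4.3}
$$
$$
2\nabla_x\partial_k\Phi_i+\partial_k\Phi_i\,\nabla_x(b_i-a_k)+\partial_kb_i\,\nabla_x\Phi_i=0. \tag{4.4}
$$

**Proof.** *Step 1: Regularity of $\Theta$.* The measured Neumann data are an affine function of $\mathcal N\cdot\nabla u$. The linear part is triangular, with positive diagonal entries $\nu_1,\dots,\nu_M,\partial_Nh$. So, on $\partial\Omega$, the solution $\tilde u=\Theta u$ satisfies
$$
\tilde u=\big(c,\tilde\phi(c,h(u,x),x)\big),\qquad\mathcal N\cdot\nabla\tilde u=B(u,x)(\mathcal N\cdot\nabla u)+B_0(u,x), \tag{4.5}
$$
with $B,B_0$ smooth and $B$ invertible. In other words, $\tilde{\mathcal D}\Theta=\mathcal R\mathcal D$ for a diffeomorphism $\mathcal R$ of $H^{d-1/2}\times H^{d-3/2}$.

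By Theorem 3.1(ii), each set $\{u\in\mathcal S:\|\Theta u\|_{H^d}\le m\}$, $m\in\mathbb N$, is closed, and $\Theta$ is continuous on it. By Baire's theorem, the union $\mathcal O_1$ of their interiors is dense. For sublinear models, $\mathcal O_1=\mathcal S$.

The immersion $\tilde{\mathcal D}$ has smooth local left inverses. Hence $\Theta$ is smooth on $\mathcal O_1$, with injective differential. By (4.5), $d\Theta_u$ intertwines the two trace maps up to an isomorphism. These have index zero, so $d\Theta_u$ has index zero and is bijective.

Let $\mathcal O$ consist of those $u\in\mathcal O_1$ for which the jet map of Theorem 3.1(iii) is onto at every $x\in\overline\Omega$. This set is open and contains the smooth elements of $\mathcal O_1$.

*Step 2: The voltage.* The voltage measurements give $\Theta u-u=r(u)e_N$ on $\partial\Omega$, where $r(u)$ is a number. Differentiating the first identity in (4.5), we obtain
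$$dr_u(v)=\zeta(x)\cdot v(x)\qquad(v\in\ker L_u,\ x\in\partial\Omega)$$
for some continuous $\zeta$. The traces of these $v$ have finite codimension, so the operator $f\mapsto\zeta\cdot f$ has finite rank. This forces $\zeta=0$. Hence $r$ is locally constant on $\mathcal O$.

*Step 3: Construction of $\Phi$.* Let $u\in\mathcal O$ be smooth. By Step 2 and the linearisation of (4.5), Lemma 4.1 applies to $L_u$ and $\tilde L_{\Theta u}$. It gives $d\Theta_uv=P_uv$. Consequently, for every $x$, the map
$$v\mapsto\big(v(x),(d\Theta_uv)(x)\big)$$
has rank at most $N$. This is a closed condition, so it holds for all $u\in\mathcal O$.

The evaluation $(u,x)\mapsto u(x)$ is of class $C^l$ and is a submersion in $u$. Near a given pair $(\bar u,\bar x)$ we can therefore use $C^l$ coordinates $(z,\eta,x)$ with $z=u(x)$. The rank condition says that $(\Theta u)(x)$ is independent of $\eta$, so it has the form $\Phi(z,x)$.

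Cover $\overline\Omega$ by finitely many such neighbourhoods of points $\bar x$. Let $\mathcal V$ be a connected neighbourhood of $\bar u$ that works for all of them. The local maps agree on the graphs of elements of $\mathcal V$, and this defines $\Phi$. For smooth $u$ we have $\partial_z\Phi(u(x),x)=P_u(x)$.

*Step 4: The identities.* Put $\xi_k=\nabla u_k$. For $u\in\mathcal V$, the two systems read
$$
\Delta u_k+\Big(\sum_j\partial_ja_k\,\xi_j+\nabla_xa_k\Big)\cdot\xi_k+\frac{G_k}{\nu_k}=0
$$
and
$$
\begin{aligned}
&\sum_k\partial_k\Phi_i\,\Delta u_k+\sum_{j,k}\partial_j\partial_k\Phi_i\,\xi_j\cdot\xi_k+2\sum_k\nabla_x\partial_k\Phi_i\cdot\xi_k+\Delta_x\Phi_i\\
&\qquad+\Big(\sum_j\partial_jb_i\,\xi_j+\nabla_xb_i\Big)\cdot\Big(\sum_k\partial_k\Phi_i\,\xi_k+\nabla_x\Phi_i\Big)+\frac{\tilde G_i}{\tilde\nu_i}(\Phi,x)=0 .
\end{aligned}
$$
Eliminating $\Delta u_k$ leaves a quadratic polynomial in $\xi$. For fixed $(z,x)\in\mathcal U$, it vanishes on an open set of $\xi$, because the jet map is a submersion. Its quadratic and linear parts give (4.3) and (4.4). ∎

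In terms of $m_{ik}=e^{b_i-a_k}\partial_k\Phi_i$, the identity (4.3) reads
$$
\nu_k\,\partial_jm_{ik}+\nu_j\,\partial_km_{ij}=0. \tag{4.6}
$$
In particular, $m_{ik}$ is independent of $z_k$.

A *tube* is a set $\{(z,x):x\in\overline\Omega,\ z\in Q_x\}$, where $Q_x=\bar u(x)+(-\delta,\delta)^N$, $\bar u$ is continuous and $0<\delta\le\infty$. We say that *row $i$ is diagonal at $x$* if $\partial_k\Phi_i(\cdot,x)=0$ on $Q_x$ for all $k\ne i$. The set of such $x$ is closed.

**Lemma 4.3.** *Let $\Phi$ be defined on a tube and be given locally by Lemma 4.2, with one constant $r$.*

*(i) If $\partial_k\Phi_i(\cdot,x)=0$ for all $k\ne i$ on a non-empty open subset of $Q_x$, then row $i$ is diagonal at $x$, and $m_{ii}(\cdot,x)$ is constant.*

*(ii) Suppose that rows $1,\dots,M$ are diagonal at every $x$. Then $(\tilde\epsilon,\tilde q)=\kappa(\epsilon,q)$ with $\kappa>0$, and $\Phi_N=z_N+\psi(x)+r$, where*
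$$
\psi|_{\partial\Omega}=0,\qquad\operatorname{div}(\epsilon\nabla\psi)=\sum_{i\le M}q_i(\Phi_i-z_i). \tag{4.7}
$$

**Proof.** (i) For $j,k\ne i$, the equations (4.3) form a homogeneous linear system for $(\partial_k\Phi_i)_{k\ne i}$ along the directions $z_j$. So these derivatives vanish on a slab $Q_x\cap\{z_i\in I\}$, where $I$ is an open interval.

By (4.6) with $j=i$, we have $\partial_km_{ii}=0$ on the slab for $k\ne i$. Since $m_{ii}$ is independent of $z_i$, it is constant on $Q_x$. Using (4.6) again, $\partial_im_{ik}=0$ on $Q_x$. Hence $m_{ik}=0$ on $Q_x$.

(ii) Since $b_N=\log\tilde\epsilon$ is independent of $z$, identity (4.4) gives
$$\nabla_x\big(e^{(b_N-a_k)/2}\partial_k\Phi_N\big)=0.$$
Together with (i), this shows that the set where row $N$ is diagonal is open. It is also closed and contains $\partial\Omega$, so it is $\overline\Omega$.

Since $m_{NN}$ is independent of $z$, we can write $\Phi_N=\alpha(x)z_N+\psi(x)+r$, with $\alpha=1$ and $\psi=0$ on $\partial\Omega$. The last display with $k=N$ shows that $\alpha^2\tilde\epsilon/\epsilon$ is a constant $\kappa>0$. The two Poisson equations now give, on the whole tube,
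$$
\kappa\alpha^{-1}q\cdot p+z_N\operatorname{div}(\tilde\epsilon\nabla\alpha)+\operatorname{div}(\tilde\epsilon\nabla\psi)=\sum_{i\le M}\tilde q_i\Phi_i .
$$
The right-hand side is independent of $z_N$. Thus $\operatorname{div}(\tilde\epsilon\nabla\alpha)=0$, so $\alpha\equiv1$ and $\tilde\epsilon=\kappa\epsilon$. Differentiating in $p_i$ over a boundary point gives $\tilde q_i=\kappa q_i$, and (4.7) follows. ∎

#### 4.2.3 From local to global

We do not know that the solutions taking a given value at a given point form a connected set. The local maps $\Phi$ could therefore a priori be different branches of a multivalued map. The next lemma produces a single global branch.

**Lemma 4.4.** *Let both models be sublinear. There are a component $\mathcal S_0$ of $\mathcal O$ and a map $\Phi$ on $\mathbb R^N\times\overline\Omega$ such that $\Theta u=\Phi(u,\cdot)$ for all $u\in\mathcal S_0$. The graphs of the resting solutions in $\mathcal S_0$ cover $\mathbb R^N\times\overline\Omega$, and*
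$$
\sup_x|\Phi_i(z,x)-z_i|=o(|z|)\qquad(i\le M). \tag{4.8}
$$

**Proof.** *Step 1: A component of non-zero index.* On $C(\overline\Omega;\mathbb R^N)$ define
$$
K_{z,x}(u)=z+w[u]-w[u](x),
$$
with $w[u]$ as in (4.1). By the global Hölder estimate [7, Theorem 8.29], this map is jointly continuous and compact. Its fixed points are exactly the resting solutions with $u(x)=z$. They are smooth, so they lie in $\mathcal O$. By Theorem 3.1(ii), the uniform and $H^d$ topologies agree on the resting solutions.

By (4.1), all solutions of $u=\theta K_{z,x}(u)$ with $0\le\theta\le1$ satisfy
$$
\|u\|_\infty\le C(1+|z|). \tag{4.9}
$$
So the fixed point set is compact, locally uniformly in $z$, and has Leray–Schauder index $1$.

We use two standard properties of this index [8]. It is additive. Moreover, consider a relatively open and closed subset of the set of all fixed points over a path-connected set of parameters. Then the index of its slices is independent of the parameter.

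The components of $\mathcal O$ are open. Hence, for one of them, say $\mathcal S_0$, the set $\mathcal S_0\cap\operatorname{Fix}K_{z,x}$ has the same non-zero index for all $(z,x)$. In particular, this set is never empty.

*Step 2: The space of germs.* Fix $x$. Expanding $\partial_jb_i$ by the chain rule, (4.3) expresses all second $z$-derivatives of $\Phi(\cdot,x)$ as smooth functions of $(z,\Phi,\partial_z\Phi)$. By uniqueness for ODEs along segments, two solutions of this system on a ball coincide if they have the same germ at one point.

Let $\mathcal E$ be the space of germs of its solutions, with the sheaf topology, and let $\pi\colon\mathcal E\to\mathbb R^N$ be the projection. Then $\pi$ is a local homeomorphism and $\mathcal E$ is Hausdorff. The germs of a solution defined on a ball $U$ form an open and closed subset of $\pi^{-1}(U)$.

For $u\in\mathcal S_0$, let $J(u)$ be the germ at $u(x)$ of the map $\Phi(\cdot,x)$ from Lemma 4.2. Evaluation at $x$ is an open map, so $J$ is well defined and continuous. Its image lies in one component $\mathcal E_0$ of $\mathcal E$.

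*Step 3: $\mathcal E_0$ has one sheet.* For $e\in\mathcal E_0$, the set $J^{-1}(e)\cap\operatorname{Fix}K_{\pi(e),x}$ is open and closed in $\operatorname{Fix}K_{\pi(e),x}$. Let $\iota(e)$ be its index. By Step 2 and homotopy invariance, $\iota$ is locally constant, and hence constant on $\mathcal E_0$. By additivity and Step 1, this constant is not zero.

Thus every $e\in\mathcal E_0$ equals $J(u)$ for a resting solution $u\in\mathcal S_0$. The resting solutions in $\mathcal S_0$ with $u(x)$ in a given compact set form a compact set, by (4.9). So $\pi\colon\mathcal E_0\to\mathbb R^N$ is a proper local homeomorphism, and therefore a covering. Since $\mathbb R^N$ is simply connected, it is a homeomorphism.

Consequently $(\Theta u)(x)$ depends only on $u(x)$ for $u\in\mathcal S_0$. This defines $\Phi$ globally, and it agrees locally with the maps of Lemma 4.2.

*Step 4: Growth.* Take a resting $u\in\mathcal S_0$ with $u(x)=z$. By (4.9) and (4.2), both $\|u\|_\infty$ and $\|\Theta u\|_\infty$ are at most $C(1+|z|)$. For $i\le M$, the $i$-th components of $u$ and $\Theta u$ have the same constant boundary value. Hence
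$$\Phi_i(z,x)-z_i=\tilde w_i[\Theta u](x)-w_i[u](x),$$
and (4.1) gives (4.8). ∎

#### 4.2.4 Proof of Theorem 3.3

*A gauge preserves the data.* For any functions $(c,T)$, put $\tilde c=\Psi(c,x)$ and $\tilde T=\vartheta(c,T,x)$. This is a bijection of $H^d$. By (3.2) and (3.3),
$$
\tilde D_i\nabla\tilde c_i=D_i\nabla c_i+W_i,\qquad\tilde\sigma=\sigma+\psi+r .
$$
It follows that $(\tilde c,\tilde T)$ solves the second system exactly when $(c,T)$ solves the first. The boundary conditions in Definition 3.2 show that their records agree.

*Equal data yield a gauge.* Let $\Phi$ be the map of Lemma 4.4, and let $i\le M$.

*Step 1: $\Phi$ is diagonal.* For $k\ne i$, we have $\partial_k\Phi_i=m_{ik}\nu_k/\tilde\nu_i$. The factor $m_{ik}$ is constant on lines in the direction $z_k$, and $\nu_k/\tilde\nu_i$ is bounded above and below by positive constants. If $m_{ik}\ne0$ somewhere, then $\Phi_i$ grows linearly along a line on which $z_i$ is fixed. This contradicts (4.8).

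Hence $\Phi_i=\Psi_i(z_i,x)$, and Lemma 4.3 applies with $\delta=\infty$. It gives the assertions on $\Phi_N$, $\psi$, $\tilde\epsilon$ and $\tilde q$, and it shows that
$$
\tilde\nu_i(\Phi,x)\,\Psi_i'=m_i(x)\,\nu_i
$$
for some function $m_i$. By (4.8), $m_i>0$. Thus $\Psi_i'$ is bounded above and below by positive constants.

*Step 2: $m_i$ is constant.* Put $V=\nabla_x\Psi_i/\Psi_i'$, which is a function of $(z_i,x)$. Substituting $b_i=a_i+\log m_i-\log\Psi_i'$ in (4.4), we obtain
$$
\partial_k(\nu_iV)=0\quad(k\ne i),\qquad\partial_i(\nu_iV)=-\nu_i\nabla\log m_i. \tag{4.10}
$$
Suppose that $m_i$ is not constant. Then there is a segment $[x_0,x_1]\subset\Omega$ on which $(x_1-x_0)\cdot\nabla\log m_i<0$. Integrate (4.10) in $z_i$ from $0$ to $t$, with the other $z_k$ equal to zero. For some $\gamma>0$ and all large $t$, this gives
$$(x_1-x_0)\cdot\nabla_x\Psi_i(t,x)\ge\gamma t\qquad(x\in[x_0,x_1]).$$
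So $\Psi_i(t,x_1)-\Psi_i(t,x_0)\ge\gamma t$, which contradicts (4.8).

Thus $m_i$ is constant. By (4.10), $W_i:=\nu_iV$ depends only on $x$.

*Step 3: Fluxes and sources.* For $u\in\mathcal S_0$ and $\tilde u=\Theta u$, we now have
$$
\tilde\nu_i\nabla\tilde u_i=m_i(\nu_i\nabla u_i+W_i).
$$
The normal fluxes of $u$ and $\tilde u$ agree, and at a boundary point $(u,\nabla u)$ ranges over an open set. Hence $m_i=1$ and $\mathcal N\cdot W_i=0$. The tangential part of $W_i$ also vanishes on $\partial\Omega$, because $\Psi_i=z_i$ there. Taking divergences, and using that the graphs cover $\mathbb R^N\times\overline\Omega$, we get
$$\tilde G_i(\Phi,x)=G_i-\operatorname{div}W_i.$$

*Step 4: The temperature.* Define $\vartheta=\tilde h(\Psi,\phi+\psi+r,x)$. This is an increasing diffeomorphism in $s$, and the preceding identities become (3.2) and (3.3).

For solutions in $\mathcal S_0$ we have $\tilde T=\vartheta(c,T,x)$. The Cauchy data of $T$ and $\tilde T$ agree, and every state is attained at every boundary point. Therefore $\vartheta=s$, and then $\nabla_x\vartheta=0$, over $\partial\Omega$.

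*Step 5: Smoothness.* By elliptic regularity, equality of the data for $d$ implies equality for every larger $d$. So the construction gives a map $\Phi$ of class $C^l$ for each $l\ge3$. By the first part of the proof and unique continuation, each of these maps satisfies $\Theta u=\Phi(u,\cdot)$ for all smooth solutions. The graphs of these solutions cover $\mathbb R^N\times\overline\Omega$, so the maps coincide and $\Phi$ is smooth. ∎

### 4.3 Interior measurements

#### 4.3.1 Proof of Theorem 3.4

A gauge with $\vartheta\equiv s$ preserves $T$, so (iii) implies (ii). Clearly (ii) implies (i).

Assume (i), and take the gauge given by Theorem 3.3. Since a record determines its solution, $\vartheta(c(x),T(x),x)=T(x)$ for every resting solution. By Lemma 4.4, these solutions attain every state at every point. Hence $\vartheta\equiv s$, which is (iii).

For the uniqueness statement, it suffices to show that all $W_i$ vanish. Indeed, (3.2) then gives $\nabla_x\Psi=0$. The boundary conditions force $\Psi=p$ and then $\psi=0$, and (3.3) is the desired conclusion.

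*Case (a).* Put $\beta(x)=\Psi(p^0,x)-p^0$. By (3.2), (3.3) and the hypothesis,
$$
\tilde D_i(p^0+\beta,s^0,x)\nabla\beta_i=W_i,\qquad\operatorname{div}W_i=\tilde g_i(p^0,s^0,x)-\tilde g_i(p^0+\beta,s^0,x).
$$
Thus $|\Delta\beta|\le C(|\beta|+|\nabla\beta|)$, and $\beta$ has zero Cauchy data. So $\beta=0$, and therefore $W_i=0$.

*Case (b).* Suppose that $W_i\ne0$ on a ball. Over this ball, (3.2) gives
$$D_i=\Psi_i'\,|W_i|/|\nabla_x\Psi_i|,$$
which is a function of $(p_i,x)$ alone. If $q_i\ne0$, differentiating the second equation of (3.2) in $p_i$ gives $\Psi_i'=1$. Then $\nabla_x\Psi_i$ is independent of $p_i$, and $D_i$ is a function of $x$ alone over the ball. Both conclusions contradict (b). ∎

#### 4.3.2 Proof of Theorem 3.6

Let $\bar u\in\mathcal O$ be smooth. Restrict the map $\Phi$ of Lemma 4.2 to a thin tube around the graph of $\bar u$, on which $\partial_z\Phi$ is invertible. Fix $i\le M$ and put
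$$
\omega=e^{b_i/2},\qquad X=\nabla_x\Phi_i,\qquad f=\omega^2\,\partial_N\Phi_i .
$$
A dot denotes $\partial_N$.

*Step 1: An algebraic identity.* We have $f=\epsilon\,m_{iN}$, so $\dot f=0$ by (4.6). Identity (4.4) with $k=N$ gives
$$
\dot X=-\frac{\dot\omega}{\omega}X+fY_1,\qquad Y_1=-\omega^{-2}\nabla_x\log(\omega/\sqrt\epsilon).
$$
Consequently,
$$
\nabla_xf=-\omega\dot\omega X+fY_2,\qquad Y_2=\nabla_x\log(\omega\sqrt\epsilon). \tag{4.11}
$$
Since $\Phi\in C^3$, we may apply $\partial_N$ to (4.11). Using $\dot f=0$ and the formula for $\dot X$, we obtain
$$
\omega\ddot\omega\,X=f\,(\dot Y_2-\omega\dot\omega Y_1). \tag{4.12}
$$

*Step 2: Row $i$ is diagonal everywhere.* The set of points at which row $i$ is diagonal is closed and contains $\partial\Omega$. Let $x_0$ belong to it. On $Q_{x_0}$ we have $f=0$ and $\omega^2=m_{ii}\nu_i/\partial_i\Phi_i$, where $m_{ii}/\partial_i\Phi_i$ is independent of $z_N$. By (3.4), $\ddot\omega(\cdot,x_0)\ne0$ on a dense subset of $Q_{x_0}$.

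Choose a point $z_0$ in this subset, and a small connected product neighbourhood of $(z_0,x_0)$ on which $\ddot\omega\ne0$. There, (4.12) and (4.11) give
$$|X|\le C|f|,\qquad |\nabla_xf|\le C|f|.$$
Since $f(\cdot,x_0)=0$, Grönwall's inequality gives $f=0$ and $X=0$ on this neighbourhood. So $\Phi_i(\cdot,x)=\Phi_i(\cdot,x_0)$ near $z_0$ for all $x$ near $x_0$. By Lemma 4.3(i), row $i$ is diagonal at these $x$.

The set is therefore open, and it equals $\overline\Omega$. Thus $f\equiv0$. By (4.12) and the density of $\{\ddot\omega\ne0\}$, also $X\equiv0$.

*Step 3: The coefficients near $\bar u$.* Lemma 4.3(ii) now applies and gives $(\tilde\epsilon,\tilde q)=\kappa(\epsilon,q)$. Since $q_i\ne0$, differentiating (4.7) in $z_i$ yields $\partial_i\Phi_i=1$. So $\Phi_i-z_i$ has zero gradient on the connected tube and vanishes over $\partial\Omega$. Hence $\Phi_i=z_i$ for all $i\le M$. By (4.7), $\psi=0$, so that $\Phi=z+re_N$.

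The ratio $m_{ii}=\tilde\nu_i(\Phi,x)/\nu_i$ is independent of $z$ by Lemma 4.3(i), and of $x$ by (4.4). Equality of the normal fluxes for all solutions near $\bar u$ shows that it equals $1$. The equations (3.1) then give $\tilde G_i(\Phi,x)=G_i$, and equality of the interior temperatures gives $\tilde h(\Phi,x)=h$.

In the original variables, this says that $\tilde D=D$, $\tilde g=g$ and $\tilde\phi=\phi+r$ on a neighbourhood of the graph of the solution $(\bar c,\bar T)$ corresponding to $\bar u$.

*Step 4: Conclusion.* The smooth elements of $\mathcal O$ are dense in $\mathcal S$. By continuity, $\tilde D-D$, $\tilde g-g$ and $\nabla_{p,s,x}(\tilde\phi-\phi)$ vanish on the graph of every solution. ∎
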